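\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{subsec}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newenvironment{topic}[1]{\begin{subsec}\textbf{#1.}\ }{\end{subsec}}
\newenvironment{numeq}{\stepcounter{thm}\begin{equation}\tag{\thethm}}{\end{equation}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
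\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\core}{\operatorname{c}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The local-global problem for homotopy actions of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 55P91; secondary: 55S35, 57S17, 20J06}
\keywords{Homotopy action, obstruction theory, equivariant Moore space,
Nielsen realization, strongly embedded subgroup}

\begin{abstract}
Cooke's realization problem asks when an action up to homotopy of a finite
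group $G$ comes from a true action. It contains Steenrod's problem on
equivariant Moore spaces, and the homotopical part of the Nielsen realization
problem. The first obstruction is detected on the Sylow subgroups of $G$,
which raises the question whether realizability itself is detected there. We
determine exactly which subgroups detect it. More precisely, we
\begin{enumerate}
\item prove that a homotopy action is realizable if and only if it is
realizable on the $p$-generated core of $G$ for each prime $p$;
\item show that this is the only relation of its kind, already for mapping
classes of closed manifolds, so that Sylow subgroups suffice only when $G$ has
prime power order; and
\item construct a lattice over a group of order $56$ which is the homology of
an equivariant Moore space over every proper subgroup, but not over the whole
group.
\end{enumerate}
\end{abstract}

\maketitle

\setcounter{section}{0}
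\section*{Introduction}

A \emph{homotopy action} of a finite group $G$ on a space $X$ is a
homomorphism $\alpha$ from $G$ to the group $\cE(X)$ of homotopy classes of
self-equivalences of $X$. It is \emph{realizable} if it is induced by an action
of $G$ on a space homotopy equivalent to $X$. Cooke introduced these notions in
\cite{Co}, where he set up an obstruction theory for realization and gave an
example which is not realizable. His theory was later extended to arbitrary
homotopy commutative diagrams (cf.\ \cite{DKS}).

Two special cases have a history of their own. When $X$ is a wedge of
$n$-spheres, $\alpha$ is a $\Z G$-lattice, and we recover Steenrod's question
of 1960: which modules are the homology of an equivariant Moore space? The
first modules which are not the homology of any such space were found by
Carlsson \cite{Ca}; see \cite{Sw,Ar,Vo,As,BH} for other results. When $X$ is a
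closed manifold and $\alpha$ comes from a finite group of mapping classes,
realizability is a necessary condition for lifting $G$ to a group of
diffeomorphisms, as in the Nielsen problem (cf.\ \cite{RS,BW}).

\begin{topic}{Restriction to subgroups}\label{sproblem}
Cooke's obstructions lie in the groups $H^{i+1}(G;\pi_{i-1}\Aut X)$ for
$i\geq2$. Each of these injects into the product of the corresponding groups
for the Sylow subgroups of $G$. Thus the first obstruction vanishes as soon as
$\alpha$ is realizable on every Sylow subgroup. When $X$ is aspherical there is
no further obstruction, and the problem is reduced to groups of prime power
order. The same reduction is the basis of \"Ozaydin's lemma on equivariant maps
\cite{Oz}, recently extended to the stable range in \cite{SG}.

The higher obstructions, however, depend on earlier choices, and the choices
made for a Sylow subgroup need not extend to $G$. This leaves two questions:
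\begin{enumerate}
\item[I.] Is a homotopy action realizable whenever it is realizable on all
Sylow subgroups? Is this true at least in Steenrod's problem?
\item[II.] In general, which subgroups of $G$ detect realizability?
Equivalently, what are the possibilities for the collection
\[
\cR(\alpha):=\{H\leq G:\ \alpha|_H\ \text{is realizable}\}\,?
\]
\end{enumerate}
Restriction to subgroups is a standard tool in Steenrod's problem (cf.\
\cite{As,BH}), but we have not found an answer to either question in the
literature.
\end{topic}

\begin{topic}{Main results}\label{smain}
We answer both questions. Let $P$ be a Sylow $p$-subgroup of $G$. The
\emph{$p$-generated core} $\core_p(G)$ is the subgroup generated by the
normalizers of the non-trivial subgroups of $P$. It is proper exactly when $G$
has a strongly $p$-embedded subgroup. The cores, rather than the Sylow
subgroups, are the ones to test:

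\begin{thma}
A homotopy action of $G$ on any space is realizable if and only if its
restriction to $\core_p(G)$ is realizable for every prime $p$ dividing $|G|$.
\end{thma}
\noindent[See Theorem \ref{tlocal}].

Call a family $\cF$ of subgroups \emph{saturated} if it contains every subgroup
all of whose cores lie in $\cF$. By Theorem A, $\cR(\alpha)$ is saturated. Our
main result is that there is no other restriction:

\begin{thmb}
For every saturated family $\cF$ of subgroups of $G$ there are a closed
connected smooth manifold $M$ and a homomorphism $\alpha:G\to\pi_0\Diff(M)$
with the following properties. If $H\in\cF$, then $\alpha|_H$ lifts to a smooth
action on $M$. If $H\notin\cF$, then $\alpha|_H$ is not realizable on any space
homotopy equivalent to $M$.
\end{thmb}
\noindent[See Theorem \ref{tfamilies}].

It follows that Sylow subgroups detect realizability for all homotopy actions
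of $G$ only in the trivial case where $G$ has prime power order. In particular,
they fail to do so for the cyclic group of order $6$. On the other hand, proper
subgroups always suffice for $A_5$ (see Corollary \ref{cdetect} and Example
\ref{egsl}).

The manifolds of Theorem B have infinite fundamental groups. We show separately
that the reduction to Sylow subgroups also fails for wedges of spheres:

\begin{thmc}
Let $G=(\Z/2)^3\rtimes\Z/7$ be the Frobenius group of order $56$. There is a
$\Z G$-lattice of rank $34$ which is realized by an equivariant Moore space over
every proper subgroup of $G$, but not over $G$.
\end{thmc}
\noindent[See Theorem \ref{tsteenrod}].

In Theorems B and C the obstruction is of second order. A realization yields a
solution of a system of linear and quadratic equations in group cohomology. The
linear equations can be solved by averaging over the solutions for a Sylow
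subgroup, but the average does not satisfy the quadratic ones.
\end{topic}

\begin{topic}{Notation and conventions}\label{snotation}
Throughout, $G$ is a finite group, and spaces have the homotopy type of CW
complexes. A \emph{family} is a non-empty collection of subgroups of $G$ closed
under conjugation and passage to subgroups. A \emph{lattice} is a module which
is free of finite rank over the ring of coefficients, and $\Z_2$ denotes the
$2$-adic integers. A map is \emph{$j$-connected} if its homotopy fibres are
$(j-1)$-connected.

For an $H$-space $X$ we write $X_{hH}$ for the Borel construction and $X^{hH}$
for the space of sections of $X_{hH}\to BH$. If $t\in X^H$ and
$y\in H^*(X_{hH};A)$, then $y_t\in H^*(H;A)$ is the pullback of $y$ along the
section given by $t$. Classes in $H^*(H;A)$ are regarded as classes on $X_{hH}$
without change of notation. Finally, $D(\F_pH)$ is the derived category, and
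$A[i]$ is the module $A$ placed in homological degree $i$, so that
\[
H^i(X_{hH};A)=\Hom_{D(\F_pH)}(C_*(X;\F_p),A[i]).
\]
\end{topic}

\begin{topic}{Organization}
Section \ref{cback} collects what we need about homotopy actions and cores, and
Section \ref{clocal} proves Theorem A. In Section \ref{cconstr} we attach a
manifold to each family of subgroups. Section \ref{cobstr} analyzes the
realizations of the resulting homotopy action, and proves Theorem B. Section
\ref{csteen} deals with Steenrod's problem; it is independent of Sections
\ref{cconstr} and \ref{cobstr}.
\end{topic}

\section{Homotopy actions and cores}\label{cback}

We begin by recalling how realization becomes a question about homotopy fixed
points, and introducing the subgroups which will control it.

\begin{defn}\label{dreal}
A \emph{realization} of $\alpha:G\to\cE(X)$ is a $G$-space $X'$, together with a
homotopy equivalence $X\to X'$ which carries each $\alpha(g)$ to the homotopy
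class of $g:X'\to X'$.
\end{defn}

\begin{topic}{Cooke's criterion}\label{scooke}
Passing to Borel constructions and back, one sees that $\alpha$ is realizable if
and only if there is a fibration $X\to E\to BG$ with monodromy $\alpha$.
Equivalently, $B\alpha:BG\to B\cE(X)$ lifts to $B\Aut X$, where $\Aut X$ is the
monoid of self-equivalences (see \cite[\S1]{Co}).

The homotopy fibre of $B\Aut X\to B\cE(X)$ is the classifying space of the
identity component of $\Aut X$, so it is simply connected. Pulling this
fibration back to $EG$, we obtain a simply connected $G$-space $\Phi_\alpha$
such that for every $H\leq G$:
\begin{numeq}\label{eqcooke}
\alpha|_H\ \text{is realizable}\quad\Longleftrightarrow\quad
\Phi_\alpha^{hH}\neq\emptyset .
\end{numeq}
\end{topic}

\begin{defn}\label{dcore}
Let $H$ be a finite group, $p$ a prime dividing $|H|$, and $P$ a Sylow
$p$-subgroup. The \emph{$p$-generated core} of $H$ is
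\[
\core_p(H):=\langle\,N_H(R):\ 1\neq R\leq P\,\rangle .
\]
It contains $P$, and it is well defined up to conjugacy. By the \emph{cores} of
$H$ we mean these subgroups, for all $p$ dividing $|H|$.
\end{defn}

The following facts are standard (cf.\ \cite[\S5]{Q}).

\begin{lemma}\label{lcore}
Let $C=\core_p(H)$.
\begin{enumerate}
\item If $R\neq1$ is a $p$-subgroup of $C$, then $N_H(R)\leq C$. In particular
$\core_p(C)=C$.
\item If $h\in H\setminus C$, then $C\cap hCh^{-1}$ has order prime to $p$.
\item If $K\leq H$ has order divisible by $p$, then $\core_p(K)$ is conjugate to
a subgroup of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), conjugate $R$ into $P$ by an element of $C$. For (c), conjugate a Sylow
$p$-subgroup of $K$ into $P$.

For (b), suppose that a Sylow $p$-subgroup $R$ of $C\cap hCh^{-1}$ is
non-trivial. Applying (a) to $C$ and to $hCh^{-1}$ gives
$N_H(R)\leq C\cap hCh^{-1}$. Thus $R$ is a Sylow subgroup of $N_H(R)$, and hence
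of $H$. Both $R$ and $h^{-1}Rh$ are then Sylow subgroups of $C$, so
$h^{-1}Rh=c^{-1}Rc$ for some $c\in C$. Therefore $hc^{-1}\in N_H(R)\leq C$, and
$h\in C$.
\end{proof}

\begin{defn}\label{dsat}
The \emph{saturation} $\cF^+$ of a family $\cF$ consists of those $H\leq G$ all
of whose cores lie in $\cF$. We say that $\cF$ is \emph{saturated} if
$\cF^+=\cF$. By Lemma \ref{lcore}(a) and (c), $\cF^+$ is a saturated family
containing $\cF$.
\end{defn}

\section{The local-global principle}\label{clocal}

In this section we prove Theorem A. The point is that restriction to a core is
bijective on $p$-local cohomology in positive degrees, and not merely injective.
The choices made over the core can therefore be extended to $G$.

\begin{lemma}\label{lcoh}
Let $C=\core_p(G)$ and let $A$ be a $\Z_{(p)}G$-module. Then $H^i(BG,BC;A)=0$
for $i\geq2$.
\end{lemma}

\begin{proof}
It suffices to show that $\res:H^i(G;A)\to H^i(C;A)$ is bijective for $i\geq1$.
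The composite $\tr\circ\res$ is multiplication by $|G:C|$, which is prime to
$p$. By the double coset formula \cite[III.9.5]{Bn}, $\res\circ\tr$ is the sum
of the identity and of maps factoring through $H^i(C\cap gCg^{-1};A)$ with
$g\notin C$. These groups vanish by Lemma \ref{lcore}(b).
\end{proof}

\begin{prop}\label{pfixed}
Let $\Phi$ be a simply connected $G$-space. If $\Phi^{hC}\neq\emptyset$ for
every core $C$ of $G$, then $\Phi^{hG}\neq\emptyset$.
\end{prop}

\begin{proof}
Put $m=|G|$. Localization of simply connected spaces is functorial (cf.\
\cite[Ch.~V]{BK}), so $G$ acts on the localizations of $\Phi$. The space $\Phi$
is the homotopy pullback, over $\Phi_\Q$, of $\Phi[1/m]$ and of the finitely
many spaces $\Phi_{(p)}$ with $p\mid m$. The same then holds after taking
homotopy fixed points.

The cohomology of $G$ with coefficients in a $\Z[1/m]G$-module vanishes in
positive degrees. By obstruction theory, $\Phi[1/m]^{hG}$ is therefore
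non-empty, and $\Phi_\Q^{hG}$ is connected. So it is enough to show that each
$\Phi_{(p)}^{hG}$ is non-empty.

By hypothesis $(\Phi_{(p)})_{hG}\to BG$ has a section over $BC$, where
$C=\core_p(G)$. The obstructions to extending it to $BG$ lie in
$H^{i+1}(BG,BC;\pi_i\Phi_{(p)})$ with $i\geq2$, and these groups vanish by Lemma
\ref{lcoh}.
\end{proof}

Applying this to \eqref{eqcooke}, we obtain:

\begin{thm}\label{tlocal}
A homotopy action $\alpha$ of $G$ is realizable if and only if its restriction
to each core of $G$ is realizable. Consequently, $\cR(\alpha)$ is a saturated
family.
\end{thm}

\begin{example}\label{egsl}
Let $G=SL_2(\F_q)$ with $q=2^n\geq4$. Its core at $2$ is a Borel subgroup, and
its cores at odd primes are dihedral of order $2(q\pm1)$. Thus a homotopy action
of $G$ is realizable as soon as it is realizable on three solvable subgroups.
For $G=A_5$ these are $A_4$, $\Sigma_3$, and the dihedral group of order $10$.
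\end{example}

\section{The manifold attached to a family}\label{cconstr}

Fix a family $\cF$ of subgroups of $G$. We construct a $G$-equivariant bundle of
closed manifolds over a simply connected base $W$, in which every member of
$\cF$ has a fixed point. The fibre $M$ then carries a homotopy action of $G$
which is realizable on $\cF$. It will be built in three layers: an aspherical
complex, a torus bundle, and a bundle with simply connected fibre.

\begin{topic}{Thickenings}\label{sthick}
Let $U$ be a compact smooth manifold with boundary, with a smooth action of a
compact Lie group. Choose an invariant smooth function $\varphi\geq0$ which
vanishes exactly on $\partial U$, with $d\varphi\neq0$ there. Then
\[
D_j(U):=\{(u,v)\in U\times\R^{j+1}:\ |v|^2=\varphi(u)\}
\]
is a closed smooth manifold with a smooth action. The projection $D_j(U)\to U$
is $j$-connected, and has a continuous equivariant section.

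Every finite $G$-CW complex $K$ is $G$-homotopy equivalent to such a $U$: take
an invariant regular neighbourhood of a simplicial model of $K$ embedded in a
representation. Thus there is a closed smooth $G$-manifold $K'$ with a
$j$-connected $G$-map $K'\to K$ and a $G$-map $K\to K'$. We call it a
\emph{$j$-thickening} of $K$.
\end{topic}

\begin{topic}{The complex $F$ and the torus bundle}\label{storus}
Let $T:=\coprod_{K\in\cF}G/K$, so that a subgroup fixes a point of $T$ if and
only if it lies in $\cF$. Attach finitely many free orbits of $1$-cells to $T$
to make it connected, and then finitely many free orbits of $2$-cells to make it
simply connected. Call the result $F$.

Consider the pairs $(t,Q)$ with $Q\leq G$ of prime order and $t\in T^Q$. For
each of them, choose a $Q$-equivariant complex line bundle on $F$ whose fibre at
$t$ is a non-trivial character of $Q$, and whose fibres at the other points of
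$T^Q$ are trivial characters. Such a bundle exists on $T$, and it extends over
the free cells because complex line bundles on $S^0$ and $S^1$ are trivial.
Inducing these bundles up to $G$, we get a $G$-equivariant line bundle $L$ on
$F\times S$, where $S:=\coprod_{(t,Q)}G/Q$.

Let $\T:=(S^1)^S$ and $\Lambda:=\pi_1\T=\Z^S$, with $G$ permuting the
coordinates. The product over $s\in S$ of the unit circles in the lines
$L_{(f,s)}$ is the fibre at $f$ of a principal $\T$-bundle $Z_F\to F$, on which
$\T\rtimes G$ acts. Let
\[
\kappa\in H^2(F_{hG};\Lambda)
\]
be the primary obstruction to a section of $(Z_F)_{hG}\to F_{hG}$.
\end{topic}

\begin{lemma}\label{lsep}
Let $Q\leq G$ have prime order $p$, and let $t\neq t'$ be points of $T^Q$. Then
$\kappa_t$ and $\kappa_{t'}$ have distinct images in $H^2(Q;\Lambda/p)$.
\end{lemma}

\begin{proof}
Let $s\in S^Q$ be the trivial coset in the summand of $S$ indexed by $(t,Q)$.
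The $s$-th coordinates of $\kappa_t$ and $\kappa_{t'}$ are, up to sign, the
Chern classes of the characters $L_{(t,s)}$ and $L_{(t',s)}$. The first is
non-zero mod $p$, and the second is zero.
\end{proof}

\begin{topic}{The aspherical complex}\label{sasph}
Let $W\to F$ be a $3$-thickening. Thus $W$ is simply connected, and
$W^K\neq\emptyset$ for all $K\in\cF$. Let $Z\to W$ be the pullback of $Z_F$,
with a smooth structure for which $\T\rtimes G$ acts smoothly. It is a closed
connected orientable manifold, of dimension $N\geq3$, say.

Leary's form of the Kan--Thurston theorem \cite[Theorem A]{L} assigns to each
finite connected simplicial complex a finite aspherical complex mapping onto it
by an isomorphism in homology, naturally with respect to simplicial
isomorphisms. Apply this to an equivariant triangulation of $W$ (cf.\ \cite{I}).
Then attach at every vertex a copy of a fixed finite acyclic aspherical complex
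with non-trivial fundamental group, such as the presentation complex of Higman's
group (cf.\ \cite{DV}).

We obtain a finite aspherical $G$-complex $B$, with a $G$-map $B\to W$ inducing
an isomorphism in integral homology. The group $\pi:=\pi_1B$ has trivial centre,
since it is a non-trivial free product. The pullback $A\to B$ of $Z$ is
aspherical, and we have a central extension
\begin{numeq}\label{eqext}
1\to\Lambda\to\Pi\to\pi\to1,\qquad \Pi:=\pi_1A .
\end{numeq}
Comparison of Serre spectral sequences shows that $A\to Z$ is an isomorphism in
homology.
\end{topic}

The third layer will record the top cohomology class of $A$, by means of the
following invariant.

\begin{defn}\label{dxi}
Call a space $Y$ \emph{admissible} if $H_{N+2}(Y)$ and $H_{2N+1}(Y)$ are
infinite cyclic, and $H_i(Y)=0$ for all other $i$ with $N+1\leq i\leq 2N+1$.
Let $Y\to E\to X$ be a fibration with admissible fibre and connected base. Write
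$\cL$ for the local system $H_{2N+1}(Y)$ on $X$, and
$\Z^w:=\Hom(H_{N+2}(Y),\cL)$.

In the Serre spectral sequence with coefficients in $\cL$, the rows strictly
between $N+2$ and $2N+1$ vanish. Hence the identity of $\cL$, an element of
$E_2^{0,2N+1}$, survives to $E_N$, and $E_N^{N,N+2}$ is a subgroup of
$E_2^{N,N+2}$. We set
\[
\xi(E\to X):=d_N(\mathrm{id})\in H^N(X;\Z^w).
\]
This class is natural for maps of fibrations which induce isomorphisms on
$H_{N+2}$ and $H_{2N+1}$ of the fibres.
\end{defn}

From now on let $j:=2N+3$. We let $O(N)$ act on the unit sphere
$S^N\subset\R^N\oplus\R$, and denote one of its fixed points by $\infty$.

\begin{lemma}\label{lgadget}
There is a smooth $O(N)$-equivariant bundle $\cY\to S^N$ whose fibre $Y$ is an
admissible, simply connected, closed manifold, and for which $\xi$ generates
$H^N(S^N;\Z)$.
\end{lemma}

\begin{proof}
Let $e_\pm$ be antipodal points of $S^{N+2}$, on which $O(N)$ acts trivially.
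The bundle $S^N\times(S^N\times S^{N+2})\to S^N$ has two disjoint equivariant
sections,
\[
\Sigma_+=\{(z,z,e_+)\}\qquad\text{and}\qquad\Sigma_-=\{(z,\infty,e_-)\}.
\]
Remove from each fibre the open discs of a small fixed radius around these two
points, and call the resulting bundle $\cY_0$. Its fibre is simply connected,
with homology $\Z$ in degrees $0$, $N$, $N+2$, $2N+1$ and zero otherwise. It is
therefore admissible.

For any prime $\ell$, duality gives
\[
H^{2N+1}(\cY_0;\F_\ell)\cong
H_{N+1}(S^N\times S^N\times S^{N+2},\ \Sigma_+\sqcup\Sigma_-;\ \F_\ell).
\]
This group is zero, because the product has no homology in degree $N+1$, and
$[\Sigma_+]$, $[\Sigma_-]$ form a basis of its homology in degree $N$. So the
top class of the fibre does not survive in the mod $\ell$ spectral sequence. Over
$S^N$ the only possible differential is $d_N$. Hence $\xi(\cY_0\to S^N)$ is
non-zero modulo every prime, and so it is a generator.

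Finally put $\cY:=D_j(\cY_0)$, with $\varphi$ chosen regular along the boundary
of each fibre. The map $\cY\to\cY_0$ is $j$-connected on fibres, so $\xi$ is
unchanged.
\end{proof}

\begin{topic}{The bundle $\cM\to W$}\label{sbundle}
Let $\cZ:=(Z\times Z)/\T$ be the quotient by the diagonal action, with its two
projections $q_1,q_2:\cZ\to W$. We regard $\cZ$ as a $G$-equivariant bundle over
$W$ by means of $q_1$. Each fibre $\cZ_w$ is a principal $\T$-bundle over $W$ by
means of $q_2$, and as such it is isomorphic to $Z$.

The diagonal of $Z\times Z$ gives an equivariant section of $q_1$. Let $\nu$ be
the vertical tangent bundle along it, with an invariant metric. Collapsing onto
a fibrewise tubular neighbourhood of the section gives a smooth $G$-map over $W$,
\[
c:\cZ\to S(\nu\oplus\R),
\]
of degree $\pm1$ on each fibre. Lemma \ref{lgadget} provides an associated
$G$-equivariant bundle $\cY(\nu)\to S(\nu\oplus\R)$ with fibre $Y$.

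Let $B'\to B$ be a $j$-thickening. Choose a smooth $G$-map $B'\to W$ which is
$G$-homotopic to the composite $B'\to B\to W$ (cf.\ \cite[VI.4.2]{Br}). Define
\[
\cA:=\cZ\times_W B'\quad\text{(formed using $q_2$)},\qquad
\cM:=\cA\times_{S(\nu\oplus\R)}\cY(\nu)\quad\text{(formed using $c$)}.
\]
The map $\cM\to W$ induced by $q_1$ is a smooth $G$-equivariant bundle with
closed connected fibres. Let $M$ be the fibre over a base point $w_0$.

For $g\in G$, follow $g:\cM_{w_0}\to\cM_{gw_0}$ by transport along a path from
$gw_0$ to $w_0$. Since $W$ is simply connected, this defines a homomorphism
\[
\alpha:G\to\pi_0\Diff(M).
\]
We use the same letter for the underlying homotopy action.
\end{topic}

\begin{prop}\label{pM}
The manifold $M$ and the homomorphism $\alpha$ have the following properties.
\begin{enumerate}
\item For $K\in\cF$, the restriction $\alpha|_K$ lifts to a smooth action on $M$.
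\item $\pi_1M$ is the group $\Pi$ of \eqref{eqext}, whose centre is $\Lambda$.
The action induced by $\alpha$ on $\Lambda$ is the permutation action. The outer
action induced on $\pi$ is the one given by the action of $G$ on $B$.
\item $H_N(\Pi;\Z)\cong\Z$, and $\Pi$ has the homology and cohomology of the
closed orientable $N$-manifold $Z$.
\item The universal cover of $M$ is admissible, the local system $\Z^w$ of
$M\to B\Pi$ is trivial, and $\xi(M\to B\Pi)$ generates $H^N(\Pi;\Z)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $w\in W^K$, then $K$ acts smoothly on $\cM_w$. Transporting this action to
$M$ proves (a). Part (c) was noted in \S\ref{sasph}.

The fibre $A':=\cA_{w_0}$ is the pullback of $Z$ to $B'$, so there is a
$j$-connected map $A'\to A$. Moreover $M\to A'$ is a bundle with the simply
connected fibre $Y$. Thus $\pi_1M=\Pi$, and the centre is $\Lambda$ because
$\pi$ has trivial centre. The projection $\cM\to B'$ is a $G$-map, which
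identifies the outer action on $\pi$. The torus $\T$ acts on all fibres of
$\cA\to W$, compatibly with the action of $G$, and $\Lambda\subset\Pi$ is
represented by its orbits. This identifies the action on $\Lambda$, and proves
(b).

The universal cover $\widetilde M$ is the homotopy fibre of $M\to A$. The map
$Y\to\widetilde M$ is $(j-1)$-connected, so it is an isomorphism on homology in
degrees $\leq2N+1$. By naturality, the pullback of $\xi(M\to A)$ to $A'$ is
$\xi(M\to A')$. This in turn is the pullback of $\xi(\cY\to S^N)$ along
\[
A'\to Z\xrightarrow{\ c\ }S^N .
\]
The maps $A'\to A$, $A'\to Z$ and $c$ all induce isomorphisms on $H^N(-;\Z)$, so
(d) follows from Lemma \ref{lgadget}.
\end{proof}

\section{The obstruction to realization}\label{cobstr}

We keep the notation of Section \ref{cconstr}, and suppose that $\alpha|_H$ is
realizable for some $H\leq G$. Our aim is to show that each core of $H$ fixes a
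point of $T$.

\begin{topic}{The setting}\label{ssetting}
By \S\ref{scooke} there is a fibration $M\to E\to BH$ with monodromy
$\alpha|_H$. Put $\Gamma:=\pi_1E$, so that we have an extension
\[
1\to\Pi\to\Gamma\to H\to1 .
\]
Let $\widehat A:=E\Gamma/\Pi$. This is a free $H$-space homotopy equivalent to
$A$, with $\widehat A_{hH}\simeq B\Gamma$. Fix a prime $p$ dividing $|H|$. Until
the end of the proof of Proposition \ref{pcore}, chains have coefficients in
$\F_p$.
\end{topic}

The first lemma is a form of the familiar principle that an equivariant
extension of the top cohomology class acts as a substitute for a fixed point
(compare \cite{Bw}).

\begin{lemma}\label{lsplit}
The augmentation $C_*(\widehat A)\to\F_p$ has a section in $D(\F_pH)$.
\end{lemma}

\begin{proof}
The fibre of $E\to B\Gamma$ is $\widetilde M$, and the pullback of this
fibration to $B\Pi$ is $M$. By Proposition \ref{pM}(d), the class
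$\xi(E\to B\Gamma)\in H^N(\Gamma;\Z^w)$ restricts to a generator of
$H^N(\Pi;\Z)$, and the action of $\Gamma$ on $\Z^w$ factors through $H$. Its
reduction mod $p$ is therefore a morphism
\[
\xi:C_*(\widehat A)\to\F_p^w[N]
\]
in $D(\F_pH)$ which is an isomorphism on $H_N$.

By Proposition \ref{pM}(c), $C_*(\widehat A)$ has no homology above degree $N$.
Truncation thus gives a morphism $\iota:\F_p^w[N]\to C_*(\widehat A)$ with
$\xi\iota=\mathrm{id}$. Let $\Delta$ be the Alexander--Whitney diagonal, and
consider
\[
(1\otimes\xi)\circ\Delta\circ\iota:\ \F_p^w[N]\to
C_*(\widehat A)\otimes\F_p^w[N].
\]
Its composite with the augmentation is $\xi\iota=\mathrm{id}$. Tensoring with
the inverse of $\F_p^w[N]$ gives the section.
\end{proof}

\begin{lemma}\label{lrho}
There are an $H$-map $\rho:\widehat A\to F$ and a class $u\in H^2(H;\Lambda)$
such that $\rho^*(\kappa+u)=0$ in $H^2(\widehat A_{hH};\Lambda)$.
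\end{lemma}

\begin{proof}
The centre $\Lambda$ of $\Pi$ is normal in $\Gamma$. By Proposition
\ref{pM}(b), both $\Gamma/\Lambda$ and $\Gamma_0:=\pi_1(B_{hH})$ are extensions
of $H$ by $\pi$ with the same outer action. Since $\pi$ has trivial centre, they
are equivalent as extensions (see \cite[IV.6.8]{Bn}). We thus get maps over
$BH$,
\[
B\Gamma\to B\Gamma_0\simeq B_{hH}\to F_{hH},
\]
and $\rho$ is induced by their composite.

Let $\kappa'\in H^2(\Gamma_0;\Lambda)$ be the class of the extension
$\Gamma\to\Gamma_0$. Here $\Gamma_0$ acts on $\Lambda$ through $H$ by
permutations, again by Proposition \ref{pM}(b). The pullback of $\kappa$ to
$\Gamma_0$ is the class of the extension $\pi_1(A_{hH})\to\Gamma_0$. Both classes
restrict on $\pi$ to the class of \eqref{eqext}.

Now $H^1(\pi;\Lambda)=0$, because $B$ has the homology of $W$. The
Lyndon--Hochschild--Serre spectral sequence therefore shows that
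$\kappa'=\kappa+u$ for some $u\in H^2(H;\Lambda)$. Finally, $\kappa'$ pulls back
to zero on $\Gamma$, as does the class of any extension on its own total group.
\end{proof}

\begin{prop}\label{pcore}
The core $\core_p(H)$ belongs to $\cF$.
\end{prop}

\begin{proof}
\textbf{Step I.} We first produce an invariant $0$-chain on $T$.

Let $\mu:\F_p\to C_*(F)$ be the section of Lemma \ref{lsplit}, followed by
$\rho_*$. The cellular complex $C_*(F,T)$ consists of free, and hence injective,
$\F_pH$-modules in degrees $1$ and $2$. So there is no non-zero morphism
$\F_p\to C_*(F,T)$ in $D(\F_pH)$, and $\mu$ factors through $C_*(T)=\F_p[T]$.
In other words, $\mu$ is represented by an $H$-invariant chain
\[
\sum_{t\in T}\mu(t)\,t\qquad\text{with}\qquad\sum_{t\in T}\mu(t)=1 .
\]
Its support $\Omega:=\{t:\mu(t)\neq0\}$ is an $H$-invariant subset of $T$.

\medskip
\noindent\textbf{Step II.} We show that every subgroup $Q\leq H$ of order $p$
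fixes exactly one point of $\Omega$.

The $Q$-orbits outside $T^Q$ have $p$ elements, and $\mu$ is constant on each of
them. Hence $\sum_{t\in T^Q}\mu(t)=1$, and $\Omega^Q\neq\emptyset$.

Let $y\in H^i(F_{hQ};\Lambda/p)$ with $i>0$, regarded as a morphism out of
$C_*(F)$. The free orbits contribute nothing to $y\circ\mu$, so
\begin{numeq}\label{eqeval}
y\circ\mu=\sum_{t\in T^Q}\mu(t)\,y_t\ \in\ H^i(Q;\Lambda/p).
\end{numeq}
Moreover $y\circ\mu=0$ whenever $\rho^*y=0$, since $\mu$ factors through
$\rho_*$.

Let $x$ generate $H^2(Q;\F_p)$, and let $t\in\Omega^Q$. Since $F$ is obtained
from $T$ by attaching free cells of dimension at most $2$, we have
$H^3(F_{hQ},T_{hQ};\F_p)=0$. So there is a class $z\in H^2(F_{hQ};\F_p)$ with
$z_t=x$, and with $z_{t'}=0$ for the other points $t'$ of $T^Q$. Apply
\eqref{eqeval} to $y:=(\kappa+u)z$. By Lemma \ref{lrho} we get
\[
\mu(t)\,(\kappa_t+u|_Q)\,x=0\quad\text{in }H^4(Q;\Lambda/p).
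\]
Multiplication by $x$ is the periodicity isomorphism, so $\kappa_t=-u|_Q$ in
$H^2(Q;\Lambda/p)$. By Lemma \ref{lsep}, this holds for at most one $t$.

\medskip
\noindent\textbf{Step III.} We now find a point fixed by the core.

Let $R\neq1$ be a $p$-subgroup of $H$, and let $Q$ be a central subgroup of $R$
of order $p$. Then $R$ preserves the one-point set $\Omega^Q$, so $\Omega^R$ is
also a single point.

Let $P$ be a Sylow $p$-subgroup of $H$, and write $\Omega^P=\{t_0\}$. For
$1\neq R\leq P$ we have $\Omega^R=\{t_0\}$, and so $N_H(R)$ fixes $t_0$. Thus
$\core_p(H)$ fixes a point of $T$, and it belongs to $\cF$.
\end{proof}

Combining Propositions \ref{pM}(a) and \ref{pcore} with Theorem \ref{tlocal}
yields:

\begin{thm}\label{tfamilies}
For every family $\cF$ of subgroups of $G$, there are a closed connected smooth
manifold $M$ and a homomorphism $\alpha:G\to\pi_0\Diff(M)$ such that
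$\cR(\alpha)=\cF^+$, and such that $\alpha|_K$ lifts to a smooth action for each
$K\in\cF$. In particular, the families of the form $\cR(\alpha)$ are exactly the
saturated ones.
\end{thm}

Say that a family $\cF$ \emph{detects realizability} if every homotopy action of
$G$ which is realizable on all members of $\cF$ is realizable.

\begin{cor}\label{cdetect}
A family detects realizability if and only if it contains all cores of $G$. In
particular, for $G\neq1$:
\begin{enumerate}
\item The subgroups of prime power order detect realizability if and only if $G$
has prime power order.
\item The proper subgroups detect realizability if and only if $G$ has a
strongly $p$-embedded subgroup for every prime $p$ dividing $|G|$. This never
happens when $G$ is solvable.
\end{enumerate}
\end{cor}

\begin{proof}
The first assertion follows from Theorems \ref{tlocal} and \ref{tfamilies}.

For (a), suppose that $\core_p(G)$ is a Sylow subgroup $P$. By Lemma
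\ref{lcore}(b), $P$ has $|G:P|$ conjugates, which meet pairwise trivially. So
$G$ has $|G|-|G:P|\geq|G|/2$ non-trivial $p$-elements. This cannot happen for
two different primes.

For (b), recall that $G$ has a strongly $p$-embedded subgroup if and only if
$\core_p(G)\neq G$ (cf.\ \cite[\S5]{Q}). A non-trivial solvable group has a
non-trivial normal $p$-subgroup for some $p$, and then $\core_p(G)=G$.
\end{proof}

\begin{example}\label{egsix}
Take $G=\Z/6$, and let $\cF$ consist of its proper subgroups. We obtain a
mapping class $\phi$ of order $6$ on a closed manifold $M$, such that $\phi^2$
and $\phi^3$ are represented by diffeomorphisms of orders $3$ and $2$,
respectively. However, $\phi$ is not induced by an action of $\Z/6$ on any space
homotopy equivalent to $M$.
\end{example}

\section{An application to Steenrod's problem}\label{csteen}

For $n\geq2$, a homotopy action on a finite wedge of $n$-spheres is the same
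thing as a $\Z G$-lattice. Call a lattice \emph{realizable} if this homotopy
action is realizable for some $n$; by suspension, it is then realizable for all
larger $n$. Theorem \ref{tlocal} gives at once:

\begin{cor}
A $\Z G$-lattice is realizable if and only if it is realizable over each core
of $G$.
\end{cor}

We now show that the cores cannot be replaced by the Sylow subgroups. As in
Carlsson's work \cite{Ca}, the obstruction comes from the action of the Steenrod
algebra on Borel cohomology.

\begin{topic}{The lattice}\label{slattice}
Let $O:=\Z_2[\zeta_7]$, a free $\Z_2$-module of rank $3$, on which $C:=\Z/7$
acts by multiplication. Put $P:=O/2O$ and $G:=P\rtimes C$, and let $G$ act on
$O$ through $C$. Every proper subgroup of $G$ is contained in $P$ or conjugate
to $C$.

Let $I$ be the kernel of the augmentation $\Z[G/C]\to\Z$. Over $P$ it is the
augmentation ideal of $\Z P$. The class
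\[
\theta\in H^2(P;O)\cong\Ext^1_{\Z_2P}(\Z_2\otimes I,O)
\]
of the extension $O\xrightarrow{2}O\to P$ is $C$-invariant. Since $|C|$ is odd,
it is the restriction of the class of an extension of $\Z_2G$-lattices
\begin{numeq}\label{eqlat}
0\to O\to\widehat V\to\Z_2\otimes I\to0 .
\end{numeq}

Write $O^\vee:=\Hom(O,\Z_2)$, and let $\widehat U:=\Z_2[G/C]\otimes O^\vee$.
This is a projective $\Z_2G$-lattice, free of rank $3$ over $\Z_2P$. The
representation $\Q\otimes I$ is induced from a character of $P$, so
$\Q_2\otimes I\otimes O^\vee\cong(\Q_2\otimes I)^3$. Also
$\Q_2\otimes(O\oplus O^\vee)\cong\Q_2\otimes\Q(\zeta_7)$. Hence
\[
\Q_2\otimes(\widehat V\oplus\widehat U)\cong
\Q_2\otimes\bigl(\Q(\zeta_7)\oplus(\Q\otimes I)^4\bigr).
\]
Intersecting $\widehat V\oplus\widehat U$ with a $\Z[1/2]G$-lattice in the
rational representation on the right, we obtain a $\Z G$-lattice $V$ of rank
$34$ with
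\begin{numeq}\label{eqV}
\Z_2\otimes V\cong\widehat V\oplus\widehat U .
\end{numeq}
\end{topic}

\begin{prop}\label{pproper}
The lattice $V$ is realizable over every proper subgroup of $G$.
\end{prop}

\begin{proof}
Every lattice over a group of prime order is realizable \cite{Ar}, so we need
only consider $P$.

Choose a basis of $O$. The coordinates of $\theta$ are then the Chern classes of
three complex characters $L_1,L_2,L_3$ of $P$. Let $J$ be the mapping cone of
the sum of the inclusions
\[
S^1\to S^{L_1\oplus\R}\vee S^{L_2\oplus\R}\vee S^{L_3\oplus\R}.
\]
This is a simply connected $P$-complex with a fixed point. Its reduced homology
is $H_2=\Z$ and $H_3=\Z^3$, and the $k$-invariant of its reduced chain complex
consists of the Euler classes of the $L_i$.

Attach a free orbit of $3$-cells along a generator of $\pi_2J$. The result is a
wedge of $3$-spheres up to homotopy. It realizes the extension $V_0$ of $I$ by
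$\Z^3$ whose class is this $k$-invariant, so that
$\Z_2\otimes V_0\cong\widehat V$ over $P$.

By \eqref{eqV}, $V$ and $V_0\oplus(\Z P)^3$ are isomorphic over $\Z_2P$. Since
$P$ is a $2$-group, they lie in the same genus. Roiter's theorem
\cite[(31.28)]{CR} then gives
\[
V\oplus\Z P\cong V_0\oplus(\Z P)^3\oplus U'
\]
for some projective $\Z P$-lattice $U'$. By the Eilenberg swindle, a projective
module is the cokernel of an injection between free modules. It is therefore
realized by a pointed complex with free cells in dimensions $3$ and $4$. Taking
a wedge, we realize $V\oplus\Z P$. Attaching a free orbit of $4$-cells to kill
the summand $\Z P$, we realize $V$.
\end{proof}

\begin{prop}\label{pnot}
There is no $G$-space whose reduced integral homology is $V$, concentrated in a
single degree.
\end{prop}

\begin{proof}
Suppose that $X$ is such a space, with $\widetilde H_n(X)=V$. Put
$R:=H^*(P;\F_2)\otimes\F_8$, and
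\[
\cH^i:=H^{n+1+i}(BP,X_{hP};\F_2)\otimes\F_8
\cong H^i(P;\Hom(V,\F_2))\otimes\F_8 .
\]
Then $\cH$ is an $R$-module with a compatible action of $C$. The Steenrod
squares, extended $\F_8$-linearly, act on $\cH$. They commute with $C$, and
satisfy the Cartan formula and the Adem relations.

\medskip
\noindent\textbf{Step I.} We first describe $R$.

Write $R=\F_8[y_0,y_1,y_2]$ with indices mod $3$, where the $y_k$ are
eigenvectors for $C$, and $y_{k+1}$ is obtained from $y_k$ by applying Frobenius
to the coefficients. Identify the characters of $C$ with $\Z/7$ in such a way
that $y_k$ has \emph{weight} $w_k:=2^k$. Since $\Sq^1$ is the squaring map on
$H^1(P;\F_2)$, we have $\Sq^1y_k=y_{k-1}^2$. Hence
\[
\Sq^1(y_k^2)=0\qquad\text{and}\qquad\Sq^2(y_k^2)=y_{k-1}^4 .
\]
The six quadratic monomials have distinct non-zero weights: $y_k^2$ has weight
$2w_k$, and $y_{k+1}y_{k+2}$ has weight $-w_k$.

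\medskip
\noindent\textbf{Step II.} Next we describe $\cH$.

By \eqref{eqV}, in positive degrees we may compute with $\widehat V$ in place of
$V$. In the long exact sequence coming from \eqref{eqlat}, we have
$H^i(P;\Hom(I,\F_2))\cong H^{i+1}(P;\F_2)$ for $i\geq1$, and the connecting map
is the product with $\theta$. Mod $2$, the class $\theta$ sends a linear form on
$P$ to its square. So after extending scalars the connecting map becomes
\[
Re_0\oplus Re_1\oplus Re_2\to R,\qquad e_k\mapsto y_k^2 .
\]
Its cokernel vanishes above degree $3$. Its kernel $K$ is generated in degree
$2$ by the Koszul elements
\[
\bar f_k:=y_{k+1}^2e_{k+2}+y_{k+2}^2e_{k+1},
\]
of weight $-2w_k$, subject to the single relation $\sum_ky_k^2\bar f_k=0$. Thus
the natural $R$-linear map $\cH^i\to K^i$ is onto for $i\geq1$, and bijective
for $i\geq3$.

The Koszul elements also exist with coefficients in $\Z_2$: if
$\lambda,\lambda'\in O^\vee$, then
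$\lambda(\theta)\otimes\lambda'-\lambda'(\theta)\otimes\lambda$ is killed by the
integral connecting map. So $K^2$ is spanned by the images of reductions of
integral classes. Since $|C|$ is odd, we can lift each $\bar f_k$ to an element
$f_k\in\cH^2$ of weight $-2w_k$ with $\Sq^1f_k=0$. In degrees $\geq3$, the
module $\cH$ is generated by the $f_k$, and all relations between them are
multiples of
\begin{numeq}\label{eqrel}
y_0^2f_0+y_1^2f_1+y_2^2f_2=0 .
\end{numeq}

\medskip
\noindent\textbf{Step III.} Finally we compute $\Sq^2$.

The element $\Sq^2f_k$ has weight $-2w_k$. By the list of weights in Step I,
\[
\Sq^2f_k=b_k\,y_k^2f_{k+1}+b'_k\,y_{k+1}y_{k+2}f_{k+2}
\qquad\text{for some }b_k,b'_k\in\F_8 .
\]
Applying $\Sq^2$ to \eqref{eqrel} gives
\[
\sum_k\bigl((1+b_{k-1})\,y_{k-1}^4+b'_{k-2}\,y_{k-2}^2y_{k-1}y_k\bigr)f_k=0 .
\]
This relation has weight $0$, so it is the product of \eqref{eqrel} with a
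quadratic form of weight $0$. The only such form is zero. Hence $b_k=1$ and
$b'_k=0$ for all $k$; that is, $\Sq^2f_k=y_k^2f_{k+1}$. It follows that
\[
\Sq^2\Sq^2f_0=\Sq^2(y_0^2f_1)=y_2^4f_1+y_0^2y_1^2f_2 .
\]
This is non-zero, because every non-zero multiple of \eqref{eqrel} involves
$f_0$. But $\Sq^2\Sq^2f_0=\Sq^3\Sq^1f_0=0$, which is a contradiction.
\end{proof}

Together, Propositions \ref{pproper} and \ref{pnot} give:

\begin{thm}\label{tsteenrod}
The lattice $V$ of \S\ref{slattice} is realizable over every proper subgroup of
$G=(\Z/2)^3\rtimes\Z/7$, and in particular over its Sylow subgroups. It is not
realizable over $G$.
\end{thm}

\begin{remark}
Theorem \ref{tfamilies} determines the families $\cR(\alpha)$ for arbitrary
spaces, and for closed manifolds. We do not know whether every saturated family
also occurs for a simply connected finite complex. For wedges of spheres not all
of them do, since subgroups of prime order always belong to $\cR(\alpha)$ when
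the dimension of the spheres is large.
\end{remark}

\end{document}
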